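\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand\deq{\mathrel{\stackrel{\makebox[0pt]{\mbox{\normalfont\tiny def}}}{=}}}
\newcommand{\Size}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Set}[1]{\left\lbrace #1 \right\rbrace}
\newcommand{\wt}[1]{\lVert #1 \rVert}
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
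\numberwithin{equation}{section}

\title{Approximate symmetries and alternative operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each elementary abelian regular subgroup of the binary affine group provides an alternative operation for differential cryptanalysis. We treat all these operations at once by means of a stability theorem: two affine permutations which intertwine a layer of good S-boxes on a fraction $2^{-k}$ of the inputs differ, by maps of rank linear in $k$, from two which intertwine it everywhere. When the symmetry group of the layer has odd order, the wide trail bound then extends to all the operations and all the keys, up to a constant factor in the exponent. For large $n$, the inversion of $\F_{2^n}$ resists all the operations if and only if $n$ is odd.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{ACGS}, Aragona, Civino, Gavioli and Scoppola described the first terms of the chain of normalizers which grows out of the translation group $T$ of $V=\F_2^N$. Their description has since been carried one step further~\cite{ACGS2} and to odd primes~\cite{AGN}. The chain came from a question in symmetric cryptography. Every elementary abelian regular subgroup of $\AGL(V)$ endows $V$ with an \emph{alternative operation}, which may replace the xor in a differential attack. Civino, Blondeau and Sala~\cite{CBS} attacked in this way a cipher which resists the classical method. One would therefore like to know what makes a cipher vulnerable, and whether it can be protected from all these operations at once.

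Listing the operations is not a realistic approach, since their conjugacy classes correspond to the isomorphism classes of commutative algebras satisfying $x^2=0$~\cite{CDVS}. The analysis has thus been confined to \emph{parallel} operations, acting on each S-box separately~\cite{CBS,CF,CCI}, with exhaustive computations for $4$-bit boxes~\cite{CCI}. Parallel maps are also the ones used in the weak-key attacks of Baudrin et al.~\cite{Bau1}, which belong to the wider setting of commutative cryptanalysis~\cite{Wag,Bau2}.

\medskip
Here we drop this restriction and give an asymptotic answer to both questions for differential trails. A differential of a substitution layer $S$ with respect to alternative operations is a relation
\begin{equation*}
 S(Ax)=BS(x),\qquad A,B\in\AGL(V),
\end{equation*}
holding for a fraction $2^{-k}$ of the inputs, where $A$ and $B$ are involutions without fixed points. A pair of affine permutations for which the relation always holds is a \emph{symmetry} of $S$. Our hypothesis on the boxes is met by all differentially $4$-uniform permutations on at least four bits. We prove that every pair $(A,B)$ is parallel, up to a permutation of the boxes and an error of rank $O(k)$ (Theorem~\ref{thm:parallel}), and that it lies within rank $Ck$ of a symmetry (Theorem~\ref{thm:stability}). The constant $C$ does not depend on the number of boxes. For the inversion, which is the box of the AES, it does not depend on their size either.

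The outcome is governed by the parity of the group of symmetries. If its order is even, then $S$ has an alternative differential of probability at least $1/8$. If it is odd, then every alternative trail contains a classical one of comparable weight (Theorem~\ref{thm:trails}). In particular, the best alternative differential of the inversion of $\F_{2^n}$ has probability at least $1/4-o(1)$ for even $n$, and less than $2^{1-n/140}$ for odd $n$. We also obtain explicit ciphers in which every two-round trail has probability at most $2^{-cN}$, for every key and every choice of the operations. The same bound holds for the AES box combined with almost any diffusion layer, and it is optimal apart from the value of $c$.

Two limits should be stated. Like the classical wide trail argument~\cite{DR}, our bounds for several rounds concern trails and not differentials. Moreover, the constants are too large to give information on $128$-bit blocks.

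\medskip
The closest earlier results deal with the exact case $k=0$. The parallel form of the symmetries of a layer is due to Ranea and Preneel~\cite{RP}; see also Lambin, Leander and Neumann~\cite{LLN}. The description of the additive maps commuting with inversion goes back to Hua~\cite{Hua}, and the symmetries of the AES box were found in~\cite{BDBP}. Subspaces of a finite field which are nearly closed under inversion were studied by Csajb\'ok~\cite{Csa} and Mattarei~\cite{Mat}. We know of no earlier structure theorem for relations of exponentially small probability.

\medskip
The material is arranged as follows: Section~\ref{sec:prel} collects the definitions and settles the case of even order. Section~\ref{sec:rank} develops the rank machinery, which is applied to layers in Section~\ref{sec:layers} and to the inversion in Section~\ref{sec:inversion}. Trails and explicit ciphers are the subject of Section~\ref{sec:trails}, and Section~\ref{sec:problems} lists some open questions.

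\section{The translation subgroups of $\AGL(V)$}\label{sec:prel}

All vector spaces are finite and over $\F_2$, maps act on the left, logarithms are in base $2$, and the constants implied by $O(\cdot)$ are absolute. Random elements are uniform and independent. Let $V$ have dimension $N$.

\begin{definition}
A \emph{difference} is a non-trivial element of an elementary abelian regular subgroup of $\AGL(V)$. In other words, it is a map $x\mapsto x\circ a$, where $\circ$ is an alternative operation and $a\ne0$.
\end{definition}

\begin{lemma}\label{lem:differences}
The differences are exactly the affine involutions without fixed points.
\end{lemma}
\begin{proof}
One inclusion is clear. If $Ax=x+Lx+a$ is an involution without fixed points, with $L$ linear, then $L^2=0$, $La=0$ and $a\notin\im L$. Take a linear form $\phi$ vanishing on $\im L$ with $\phi(a)=1$, and put $x\cdot y\deq\phi(x)Ly+\phi(y)Lx$. This product is commutative, and all squares and triple products vanish. As in~\cite{CDVS}, $x\circ y\deq x+y+x\cdot y$ is then an elementary abelian group law with affine translations, and $x\circ a=Ax$.
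\end{proof}

For $G\in\Sym(V)$ and affine maps $A,B$ of $V$, let
\begin{equation*}
 E_G(A,B)\deq\Set{x\in V\mid G(Ax)=BG(x)},
\end{equation*}
and let $p_G(A,B)$ be the density of this set. A \emph{symmetry} of $G$ is a pair $(\sigma,\sigma')$ of affine permutations with $G\sigma=\sigma'G$. The symmetries form a group $\Aut(G)$, isomorphic to the intersection of the normalizers of $T$ and $G^{-1}TG$ in $\Sym(V)$.

Exact symmetries underlie the attacks of~\cite{Bau1}. An involution with fixed points is not a difference, but the fixed points are easily removed.

\begin{lemma}\label{lem:free}
For every affine involution $\sigma$ there is a non-empty family of differences such that, for each $x$ moved by $\sigma$, at least half of its members map $x$ to $\sigma x$.
\end{lemma}
\begin{proof}
We may assume that $\sigma$ has a fixed point. Let $1+L$ be its linear part, so that $L\ne0$, $L^2=0$ and $x+\sigma x\in\im L$ for all $x$. For each non-zero linear form $\psi$ on $\im L$, choose $a\in\im L$ with $\psi(a)=1$ and put
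\begin{equation*}
 A_\psi x\deq\sigma x+\bigl(1+\psi(x+\sigma x)\bigr)a .
\end{equation*}
The vector $x+A_\psi x$ lies in $\im L$, has $\psi$-value $1$, and depends only on $x$ modulo $\im L$. Hence $A_\psi$ is an involution without fixed points. Finally, $A_\psi x=\sigma x$ whenever $\psi(x+\sigma x)=1$.
\end{proof}

Choosing independently a member of the family of $\sigma$ and one of the family of $\sigma'$, and averaging, we obtain the following.

\begin{corollary}\label{cor:even}
If $(\sigma,\sigma')\in\Aut(G)$ has order $2$ and $\sigma$ has $f$ fixed points, then there are differences $A,B$ with $p_G(A,B)\ge\frac14(1-2^{-N}f)\ge\frac18$.
\end{corollary}

Let now $V=V_1\oplus\dots\oplus V_t$, with $n_j\deq\dim V_j$. For $J\subseteq\Set{1,\dots,t}$ we denote by $J^c$ its complement, by $P_J$ the projection onto $V_J\deq\bigoplus_{j\in J}V_j$, and we set $\wt{J}\deq\dim V_J$. A \emph{layer} is a map $S(x_1,\dots,x_t)=(s_1(x_1),\dots,s_t(x_t))$, where the \emph{boxes} $s_j$ are permutations. We write $D_us(x)\deq s(x+u)+s(x)$. The \emph{differential uniformity} $\delta(s)$ is the largest size of a fibre of $D_us$, for $u\ne0$. An \emph{equivalence} from $s$ to $s'$ is a pair of affine bijections $(A,B)$ with $s'A=Bs$.

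\begin{definition}
A layer is \emph{admissible of size $n$} if, for every $j$, we have $n\le n_j\le 3n/2$ and either $\delta(s_j)\le2^{n_j/3}$, or $\delta(s_j)\le4$ and $n_j\ge4$. It is an \emph{inversion layer} if moreover $n\ge4$ and each $s_j$ is equivalent to the inversion $\iota$ of $\F_{2^{n_j}}$, where $\iota(0)\deq0$.
\end{definition}

Recall that $\delta(\iota)\le4$~\cite{Nyb}. Note also that $\delta(s_j)\le2^{n_j/2}$ in every admissible layer.

\section{Rank machinery}\label{sec:rank}

The \emph{rank} of an affine map is the rank of its linear part. We shall use three elementary facts.

\begin{fact}\label{fact:values}
An affine map of rank $r$ takes $2^r$ values, each equally often. Hence it is constant on a fraction at least $2^{-r}$ of any given set. If it is constant on a set of density $2^{-k}$, then $r\le k$.
\end{fact}

\begin{fact}\label{fact:corners}
If $E\subseteq X\oplus Y$ has density $\varepsilon$, then for random $x\in X\oplus Y$, $v\in X$ and $v'\in Y$ the points $x$, $x+v$, $x+v'$, $x+v+v'$ all lie in $E$ with probability at least $\varepsilon^4$. This follows from two applications of the Cauchy--Schwarz inequality.
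\end{fact}

\begin{fact}\label{fact:defect}
Let $\alpha\colon X\to Y$ be linear. For a pair $z=(r,r')$ of endomorphisms of $X$ and $Y$, define the \emph{defect} $\rho(z)\deq\rk(\alpha r+r'\alpha)$. Then both $\rho(z_1+z_2)$ and $\rho(z_1z_2)$ are at most $\rho(z_1)+\rho(z_2)$. The second bound comes from
\begin{equation*}
 \alpha r_1r_2+r_1'r_2'\alpha=(\alpha r_1+r_1'\alpha)r_2+r_1'(\alpha r_2+r_2'\alpha).
\end{equation*}
\end{fact}

The next two statements are of a known kind; see Flanders~\cite{Fla} for spaces of bounded rank, and Kazhdan and Polishchuk~\cite{KP} for almost invariant operators. We include proofs, since we need linear bounds over $\F_2$.

\begin{lemma}\label{lem:bounded}
Let $\mathcal M$ be a linear space of linear maps $X\to Y$, and let $r$ be their maximal rank. There are $W\le X$ of codimension at most $2r$ and $W'\le Y$ of dimension at most $2r$ such that $MW\subseteq W'$ for all $M\in\mathcal M$.
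\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Fix $M_0\in\mathcal M$ of rank $r$. Each $M\in\mathcal M$ induces a map $\bar M\colon\ker M_0\to Y/\im M_0$, of rank $e$ say. In suitable bases, $M$ and $M+M_0$ have square submatrices
\begin{equation*}
 \begin{pmatrix}a&b\\c&I_e\end{pmatrix}
 \quad\text{and}\quad
 \begin{pmatrix}a+I_r&b\\c&I_e\end{pmatrix},
\end{equation*}
of ranks $e+\rk(a+bc)$ and $e+\rk(I_r+a+bc)$. Adding, we get $2r\ge2e+r$, that is $e\le r/2$. By induction, the maps $\bar M$ send a subspace $W$ of codimension at most $r$ in $\ker M_0$ into a subspace of dimension at most $r$. Let $W'$ be the preimage of the latter in $Y$.
\end{proof}

\begin{proposition}\label{prop:almost}
Let $R$ be a finite product of finite fields of characteristic $2$, let $X,Y$ be $R$-modules, and let $\alpha\colon X\to Y$ be additive. If $\rk(\alpha r+r\alpha)\le K$ for all $r\in R$, then $\rk(\alpha+\alpha^*)\le4K$ for some $R$-linear map $\alpha^*$.
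\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:bounded} to the space of the maps $\alpha r+r\alpha$. Let $M$ be the submodule of $X\oplus Y$ generated by the pairs $(w,\alpha w)$ with $w\in W$. Every $(x,y)\in M$ satisfies $y+\alpha x\in W'$. Since $R$ is semisimple, the projection $M\to RW$ splits, so $M$ contains the graph of an $R$-linear map $RW\to Y$, and this map extends to an $R$-linear map $\alpha^*$ on $X$. Then $(\alpha+\alpha^*)W\subseteq W'$, which gives the bound.
\end{proof}

\section{Substitution layers and their approximate symmetries}\label{sec:layers}

Throughout this section $S$ is admissible of size $n$. If $u\in V_J$ and $v\in V_{J^c}$, then $D_uD_vS=0$. We first show that the coordinate splittings of $V$ can be recognized from this property, even when it holds with a small probability.

\subsection{Recognizing the boxes}

\begin{lemma}\label{lem:box}
Let $X,Y\le V_j$ satisfy $\dim X+\dim Y\ge5n_j/6$, and let $m$ be the smaller of the two dimensions. Let $y$, $u$ and $v$ be random elements of $V_j$, of a coset of $X$ and of a coset of $Y$. Then
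\begin{equation*}
 \Pr\bigl[D_uD_vs_j(y)=0\bigr]\le2^{-m/12},
\end{equation*}
unless $n_j=4$ and $X=Y$ has dimension $2$.
\end{lemma}
\begin{proof}
We may assume $1\le m=\dim X\le b\deq\dim Y$. For fixed $y$ and $u\ne0$, the equation $D_uD_vs_j(y)=0$ has at most $\delta(s_j)$ solutions $v\in V_j$.

Suppose that $\delta(s_j)\le2^{4b/5}$, and put $z\deq2^{-m/5}$. Then $\Pr[u=0]\le z^5$ and $2^{-b}\delta(s_j)\le z$. As $z^4(1-z)<0.082$, the probability is at most
\begin{equation*}
 z^5+(1-z^5)z=z\bigl(1+z^4(1-z)\bigr)\le2^{7/60}z\le2^{-m/12}.
\end{equation*}
Since $b\ge5n_j/12$, this covers the case $\delta(s_j)\le2^{n_j/3}$. It also covers the case $\delta(s_j)\le4$ and $b\ge3$.

There remains the case $n_j=4$, $m=b=2$ and $X\ne Y$. Then $u\notin Y$ with probability at least $1/2$. For such $u$, the set of solutions $v$ has at most four elements and is invariant under adding $u$, so it meets a coset of $Y$ in at most two points. The probability is at most $3/4<2^{-1/6}$.
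\end{proof}

\begin{lemma}\label{lem:split}
Let $V=U\oplus U'$, and suppose that $D_uD_{u'}S(y)=0$ with probability at least $2^{-\kappa}$, for random $y\in V$, $u\in U$ and $u'\in U'$. Then there is a set $J$ such that
\begin{equation*}
 \dim P_{J^c}U+\dim P_JU'\le258\kappa .
\end{equation*}
\end{lemma}
\begin{proof}
Fix any order of the boxes. Define the \emph{leading spaces} of $U$ by
\begin{equation*}
 X_j\deq\Set{u_j\mid u\in U,\ u_i=0\text{ for all $i$ preceding $j$}},
\end{equation*}
and let $Y_j$ be those of $U'$. A basis of $U$ in echelon form shows that $\dim P_JU\ge\sum_{j\in J}\dim X_j$, with equality if $J$ is an initial segment. Put
\begin{equation*}
 m_j\deq\min(\dim X_j,\dim Y_j),\qquad e_j\deq\dim X_j+\dim Y_j-n_j .
\end{equation*}
Thus $e_j\le m_j$ and $\sum_je_j=0$. Call $j$ \emph{small} if $e_j<-n_j/6$, \emph{exceptional} if $n_j=4$ and $X_j=Y_j$ has dimension $2$, and \emph{large} otherwise.

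Given the components of $y,u,u'$ preceding $j$, the vectors $y_j,u_j,u'_j$ are independent and uniform on $V_j$, on a coset of $X_j$ and on a coset of $Y_j$. Lemma~\ref{lem:box} therefore gives
\begin{equation*}
 \sum_{j\text{ large}}m_j\le12\kappa .
\end{equation*}
Only large indices have $e_j>0$. Hence the positive $e_j$ add up to at most $12\kappa$, and so do the absolute values of the negative ones. For small $j$ we have $m_j\le5n_j/12\le\frac52\Size{e_j}$, so these $m_j$ add up to at most $30\kappa$. Moreover, every set $J$ is an initial segment for some order, whence
\begin{equation}\label{eq:excess}
 \dim(P_JU\cap P_JU')=\dim P_JU+\dim P_JU'-\wt{J}\le12\kappa
 \quad\text{for all }J.
\end{equation}

Let us turn to the exceptional indices. Let $Q$ be the projection onto $U$ along $U'$. For $z\in V_{J^c}$ we have $P_JQz=P_J(Q+1)z\in P_JU\cap P_JU'$. By Eq.~\eqref{eq:excess}, the map $QP_J+P_JQ=P_{J^c}QP_J+P_JQP_{J^c}$ has rank at most $24\kappa$. The projections $P_J$ form a ring isomorphic to $\F_2^t$, so Proposition~\ref{prop:almost} yields $Q^*$ commuting with all of them such that $W\deq\ker(Q+Q^*)$ has codimension at most $96\kappa$. The leading spaces $X_j^0\le X_j$ of $U\cap W$ lie in $\ker(Q^*+1)$, and the leading spaces $Y_j^0\le Y_j$ of $U'\cap W$ lie in $\ker Q^*$. Thus $X_j^0\cap Y_j^0=0$, and for exceptional $j$ we get
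\begin{equation*}
 m_j=2\le\dim(X_j/X_j^0)+\dim(Y_j/Y_j^0).
\end{equation*}
The right-hand sides add up to at most $192\kappa$. Altogether, $\sum_jm_j\le234\kappa$.

Finally, let $J\deq\Set{j\mid\dim X_j\ge\dim Y_j}$. Then
\begin{equation*}
 \dim P_JU+\dim P_{J^c}U'\ge N-\sum_jm_j\ge N-234\kappa .
\end{equation*}
By Eq.~\eqref{eq:excess}, the dimensions of $P_JU$, $P_JU'$, $P_{J^c}U$ and $P_{J^c}U'$ add up to at most $N+24\kappa$. The claim follows by subtraction.
\end{proof}

\subsection{The parallel form}

Given a permutation $\pi$ of $\Set{1,\dots,t}$, we say that an affine map $A$ of $V$ is \emph{$\pi$-parallel} if $(Ax)_j=A_j(x_{\pi(j)})$ for some affine maps $A_j\colon V_{\pi(j)}\to V_j$.

\begin{theorem}\label{thm:parallel}
Let $S$ be admissible, and let $A,B\in\AGL(V)$ satisfy $p_S(A,B)\ge2^{-k}$. There are a permutation $\pi$ and $\pi$-parallel maps $A^*,B^*$ such that the set
\begin{equation*}
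 \Set{x\in E_S(A,B)\mid Ax=A^*x\text{ and }BS(x)=B^*S(x)}
\end{equation*}
has density at least $2^{-O(k)}$. In particular, $A+A^*$ and $B+B^*$ have rank $O(k)$, and $p_S(A^*,B^*)\ge2^{-O(k)}$.
\end{theorem}
\begin{proof}
Let $\alpha,\beta$ be the linear parts of $A,B$, and let $E\deq E_S(A,B)$. We identify the subsets of $\Set{1,\dots,t}$ with the elements of the ring $\F_2^t$, and we apply Fact~\ref{fact:defect} to $\rho(I,J)\deq\rk(\alpha P_I+P_J\alpha)$. Note that $\rho(1,1)=0$ and $\rho(0,J)=\wt{J}$.

\smallskip\noindent\emph{Step 1.} Fix $I$, and let $v\in V_I$ and $v'\in V_{I^c}$. If the four points of Fact~\ref{fact:corners} lie in $E$, then
\begin{equation*}
 (D_{\alpha v}D_{\alpha v'}S)(Ax)=\beta\bigl(D_vD_{v'}S(x)\bigr)=0 .
\end{equation*}
So Lemma~\ref{lem:split} applies to $U=\alpha V_I$ and $U'=\alpha V_{I^c}$, with $\kappa=4k$. Since $\alpha P_I+P_J\alpha=P_{J^c}\alpha P_I+P_J\alpha P_{I^c}$, it provides a set $\phi(I)$ with
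\begin{equation*}
 \rho\bigl(I,\phi(I)\bigr)\le K\deq1032k .
\end{equation*}

\smallskip\noindent\emph{Step 2.} We replace $\phi$ by a ring homomorphism. For all $I,I'$ we have
\begin{equation*}
 \wt{\phi(I)+\phi(I')+\phi(I+I')}\le3K .
\end{equation*}
The linearity test~\cite{BLR,BCHKS} states that every $f\colon\F_2^t\to\F_2$ differs from some linear form on a set of density at most $\Pr[f(I)+f(I')\ne f(I+I')]$. Applying it to each coordinate of $\phi$, and summing with the weights $n_j$, we get a linear map $\ell=(\ell_1,\dots,\ell_t)$ such that $\wt{\phi(I)+\ell(I)}$ has average at most $3K$. Then $\rho(I,\ell(I))$ has average at most $4K$. Writing $I=I'+(I+I')$ and averaging over $I'$, we obtain $\rho(I,\ell(I))\le8K$ for every $I$. Consequently
\begin{equation*}
 \wt{\ell(I)\ell(I')+\ell(II')}\le24K
 \quad\text{and}\quad
 \wt{1+\ell(1)}\le8K .
\end{equation*}
If $\ell_j$ involves at least two coordinates, then the bilinear form $\ell_j(I)\ell_j(I')+\ell_j(II')$ is non-zero, and so it equals $1$ with probability at least $1/4$. These boxes $j$ have total dimension at most $96K$, while those with $\ell_j=0$ have total dimension at most $8K$. For every other $j$ there is an index $\pi(j)$ such that $\ell_j(I)=I_{\pi(j)}$. Extending $\pi$ arbitrarily to a map on $\Set{1,\dots,t}$, we get
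\begin{equation*}
 \rho\bigl(I,\pi^{-1}(I)\bigr)\le112K\quad\text{for all }I.
\end{equation*}

\smallskip\noindent\emph{Step 3.} Let $I$ act as $P_I$ on the domain of $\alpha$ and as $P_{\pi^{-1}(I)}$ on its codomain. Proposition~\ref{prop:almost} gives a map of the form $(\alpha^*x)_j=\alpha_j(x_{\pi(j)})$ with $r\deq\rk(\alpha+\alpha^*)=O(k)$. The cokernel of $\alpha^*$ has dimension at most $r$, and a fibre of $\pi$ of size $h\ge2$ contributes to it at least $hn-3n/2\ge(h-1)n/2$. Hence $\pi$ becomes a permutation after changing at most $2r/n$ of its values. We do so and set $\alpha_j=0$ at these indices, after which $\rk(\alpha+\alpha^*)\le4r$. By Fact~\ref{fact:values}, $A$ agrees with a $\pi$-parallel map $A^*$ on a subset $E'\subseteq E$ of density $2^{-k'}$ in $V$, where $k'=O(k)$.

\smallskip\noindent\emph{Step 4.} On $S(E')$ the map $B$ agrees with $SA^*S^{-1}$, whose $j$-th component depends only on the component $\pi(j)$ of its argument. Let $J=\pi^{-1}(I)$. If $v\in V_I$ and both $y$ and $y+v$ lie in $S(E')$, it follows that $\beta v\in V_J$. By Facts~\ref{fact:corners} and~\ref{fact:values}, $\rk(P_{J^c}\beta P_I)\le4k'$. Adding the same bound for $I^c$, we get $\rk(\beta P_I+P_J\beta)\le8k'$. By Proposition~\ref{prop:almost}, $\beta$ is within rank $32k'$ of a $\pi$-parallel linear map. Fact~\ref{fact:values}, applied to the set $S(E')$, completes the proof.
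\end{proof}

\section{Approximate symmetries of the inversion}\label{sec:inversion}

It remains to analyse single boxes. Let $F$ and $F'$ be fields of orders $2^n$ and $2^m$. We call \emph{semilinear} the maps $\sigma\colon x\mapsto c\,\theta(x)$, where $\theta\colon F\to F'$ is a field isomorphism and $c\ne0$. For such a map, $\iota\sigma=\sigma'\iota$ with $\sigma'(x)\deq c^{-1}\theta(x)$. When $F=F'$, they form a group of order $n(2^n-1)$. If $\sigma\ne1$, then $\rk(\sigma+1)\ge n/2$, because the fixed points of $\sigma$ form either the zero space or a multiple of a proper subfield.

\begin{lemma}\label{lem:moebius}
Let $\sigma\colon F\to F'$ be semilinear, let $B\colon F\to F'$ be affine and let $0\ne a\in F'$. The equation $\iota(\sigma x+a)=B\iota(x)$ has at most $2^{n/2+1}+3$ solutions.
\end{lemma}
\begin{proof}
Discard $x=0$ and $x=\sigma^{-1}a$. Put $w\deq c+a\theta(\iota(x))$, which is an invertible affine function of $\iota(x)$. The left-hand side equals $a^{-1}+a^{-1}c\,\iota(w)$, so the equation becomes $\iota(w)=B'w$ with $B'$ affine. Each non-zero vector is the sum of at most $\delta(\iota)\le4$ ordered pairs of solutions. Their number $M$ thus satisfies $M(M-1)\le2^{n+2}$.
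\end{proof}

In the next proof, Eq.~\eqref{eq:hua} is a form of Hua's identity~\cite{Hua}, and the passage to quotients of differences is borrowed from sum-product theory~\cite{BKT}.

\begin{theorem}\label{thm:inversion}
Let $k\ge0$, $n\ge140(k+1)$ and $m<2n$. Let $A,B\colon F\to F'$ be affine maps such that $\rk A\ge n-k$ and the set $E\deq\Set{x\in F\mid\iota(Ax)=B\iota(x)}$ has at least $2^{n-k}$ elements. Then $m=n$, and $A$ agrees with a semilinear map $\sigma$ on more than three quarters of $E$. Moreover, $A+\sigma$ and $B+\sigma'$ have rank at most $2k$.
\end{theorem}
\begin{proof}
We work in the ring $R\deq F\times F'$. Let $\alpha,\beta$ be the linear parts of $A,B$, and let $X$, $Y$ and $\tilde X$ be the graphs of $\alpha$, $\beta$ and $A$. The defect of $z=(r,r')\in R$ is
\begin{equation*}
 \rho(z)=\rk(\alpha r+r'\alpha)=\dim\bigl((zX+X)/X\bigr).
\end{equation*}

Let $\Omega$ be the set of the pairs $(x,v)\in\tilde X\times X$ such that $x$, $x+v$ and $v$ are units, and the first coordinates of $x$ and $x+v$ lie in $E$. Since $\Size{\ker\alpha}\le2^k$, we have
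\begin{equation*}
 \Size{\Omega}\ge\bigl(\Size{E}-2^{k+2}\bigr)^2\ge2^{2n-2k-1}.
\end{equation*}
For $(x,v)\in\Omega$, both $x^{-1}$ and $(x+v)^{-1}$ lie on the graph of $B$, so their sum lies in $Y$. Hence
\begin{equation}\label{eq:hua}
 h_v(x)\deq x+x^2/v=\bigl(x^{-1}+(x+v)^{-1}\bigr)^{-1}
\end{equation}
takes at most $2^n$ values on $\Omega$. By the Cauchy--Schwarz inequality, the equation $h_v(x)=h_{v'}(x')$ has at least $2^{3n-4k-2}$ solutions in $\Omega\times\Omega$. Fix a value $v'$ occurring in at least $2^{2n-4k-2}$ of them. As $h_{v'}$ is at most two-to-one on $\tilde X$, at least $2^{2n-4k-3}$ pairs $(x,v)\in\Omega$ satisfy $h_v(x)\in h_{v'}(\tilde X)$.

Put $\kappa\deq4k+4$, and call $v$ \emph{popular} if it occurs in at least $2^{n-\kappa}$ of these pairs. There are at least $2^{n-\kappa}$ popular elements. Each $h_v$ is additive on $R$, so $h_{v'}(\tilde X)$ is a coset of the subspace $Z\deq h_{v'}(X)$. By Fact~\ref{fact:values}, for popular $v$ the map $X\to R/Z$ induced by $h_v$ has rank at most $\kappa$. Squaring is an automorphism of $R$, and
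\begin{equation*}
 h_{v_1}(u)+h_{v_2}(u)=(zu)^2,\quad\text{where }z=v_1^{-1/2}+v_2^{-1/2}.
\end{equation*}
Let $Z'\deq\Set{w\mid w^2\in Z}$, a subspace of dimension at most $n$. For popular $v_1,v_2$ we obtain $\dim((zX+Z')/Z')\le2\kappa$. If $z'$ is a unit of the same form as $z$, then $\dim z'X=n\ge\dim Z'$, so that also $\dim((Z'+z'X)/z'X)\le2\kappa$. Therefore
\begin{equation}\label{eq:quotient}
 \rho(z/z')=\dim\bigl((zX+z'X)/z'X\bigr)\le4\kappa .
\end{equation}

Choose at least $2^{n-\kappa-k}>2^{n/2}$ popular elements $v$ with distinct second coordinates. The sum of any two distinct elements $v^{-1/2}$ is then a unit. Let $D\subseteq F$ be the set of the first coordinates of these $v^{-1/2}$. For each $y\in F$, the map $(d,d')\mapsto d+yd'$ is not injective on $D\times D$, so $y=(d_1+d_2)/(d_3+d_4)$ with $d_i\in D$ and $d_3\ne d_4$. By Eq.~\eqref{eq:quotient}, there is $\theta(y)\in F'$ such that
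\begin{equation*}
 \rho\bigl(y,\theta(y)\bigr)\le4\kappa .
\end{equation*}
On the other hand, $\rho(0,y')=\rk\alpha>12\kappa$ for all $y'\ne0$. By Fact~\ref{fact:defect}, $\theta$ is additive and multiplicative, and $\theta(1)=1$. Thus $n$ divides $m$, and so $m=n$. Let $F$ act on $F'$ through $\theta$. Proposition~\ref{prop:almost} gives $\sigma=c\,\theta$ with $\rk(A+\sigma)\le16\kappa$, and $c\ne0$ since $\rk A>16\kappa$.

By Lemma~\ref{lem:moebius}, each non-zero value of $A+\sigma$ is taken at most $2^{n/2+2}$ times on $E$. Hence $Ax\ne\sigma x$ for at most
\begin{equation*}
 2^{64k+66+n/2}<2^{n-k-2}\le\Size{E}/4
\end{equation*}
points $x\in E$. At all the other points of $E$ we also have $B\iota(x)=\sigma'\iota(x)$. By Fact~\ref{fact:values}, the ranks of $A+\sigma$ and $B+\sigma'$ are less than $k+1/2$. Being integers, they are at most $2k$.
\end{proof}

\begin{corollary}\label{cor:parity}
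Let $p(n)$ be the maximum of $p_\iota(A,B)$ over all the differences $A,B$ of $\F_{2^n}$. Then
\begin{equation*}
 p(n)\ge\tfrac14\bigl(1-2^{-n/2}\bigr)\ \text{ for even }n,
 \qquad
 p(n)<2^{1-n/140}\ \text{ for odd }n.
\end{equation*}
\end{corollary}
\begin{proof}
For even $n$, apply Corollary~\ref{cor:even} to $x\mapsto x^{2^{n/2}}$. Let $n$ be odd, and suppose that $p_\iota(A,B)\ge2^{-k}$ with $k=n/140-1$. Then $k\ge0$, and Theorem~\ref{thm:inversion} provides $\sigma$. From $A^2=1$ we get $\rk(\sigma^2+1)\le2\rk(A+\sigma)<n/2$, so $\sigma^2=1$. As $n(2^n-1)$ is odd, $\sigma=1$. Then $A$ has a fixed point, which is impossible.
\end{proof}

We can now combine the global and the local analysis.

\begin{theorem}\label{thm:stability}
Let $S$ be admissible of size $n$. If $A,B\in\AGL(V)$ and $p_S(A,B)\ge2^{-k}$, then there is $(\sigma,\sigma')\in\Aut(S)$ such that
\begin{equation*}
 \rk(A+\sigma)\le Ck\quad\text{and}\quad\rk(B+\sigma')\le Ck .
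\end{equation*}
The constant $C\ge1$ depends only on $n$. For inversion layers it is absolute.
\end{theorem}
\begin{proof}
Take $\pi$, $A^*$ and $B^*$ from Theorem~\ref{thm:parallel}, with components $A_j$ and $B_j$. Let $\alpha_j$ be the linear part of $A_j$, let $p_j$ be the density of the set where $s_jA_j=B_js_{\pi(j)}$, and put
\begin{equation*}
 k_j\deq\log(1/p_j)+\dim\ker\alpha_j+\dim\coker\alpha_j .
\end{equation*}
Since $\prod_jp_j=p_S(A^*,B^*)$ and $\rk A^*\ge N-O(k)$, we have $\sum_jk_j=O(k)$.

For an inversion layer with $n\ge280$, call $j$ \emph{good} if $k_j\le n/280$. In all the other cases, call $j$ good if $k_j=0$. For good $j$ there is an equivalence from $s_{\pi(j)}$ to $s_j$ whose two maps are within rank $2k_j$ of $A_j$ and $B_j$. In the first case this follows from Theorem~\ref{thm:inversion}, and in the second case $(A_j,B_j)$ is itself an equivalence. If $j$ is not good, then $n_j\le C'k_j$, where $C'=420$ in the first case and $C'=2n\,2^{3n/2}$ in the second, because there $k_j\ge2^{-3n/2}$.

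The restriction of $\pi$ to the good indices preserves the equivalence classes of the boxes, so it extends to a permutation which does the same. Choosing arbitrary equivalences at the remaining indices, we obtain a symmetry $(\sigma,\sigma')$. The $j$-th components of $A^*+\sigma$ and $B^*+\sigma'$ have rank at most $2k_j$ if $j$ is good, and at most $n_j$ otherwise. Hence both maps have rank at most $C'\sum_jk_j$, as required.
\end{proof}

\begin{remark}\label{rem:exact}
Taking $k=0$ in Theorem~\ref{thm:parallel}, we see that every symmetry of an admissible layer is $\pi$-parallel for some $\pi$, and that its components are equivalences. By Theorem~\ref{thm:inversion}, for $n\ge140$ the symmetries of $\iota$ are semilinear. Hence, for an inversion layer of size at least $140$, the order of $\Aut(S)$ is odd exactly when the $n_j$ are odd and pairwise distinct.
\end{remark}

\section{Differential trails}\label{sec:trails}

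\subsection{The wide trail bound}
Fix an admissible layer $S$, a diffusion layer $\lambda\in\GL(V)$, and arbitrary round keys $\mathsf k_r\in V$. The states entering the substitution layers satisfy $x_{r+1}=\lambda S(x_r)+\mathsf k_r$.

A \emph{trail} over $m$ rounds is a sequence $(A_r,B_r)_{1\le r\le m}$ of pairs of differences. They may belong to distinct operations and may depend on the keys. An input $x_1$ \emph{follows} the trail if its states $x_r$ and the states $x'_r$ of $x_1'\deq A_1x_1$ satisfy
\begin{equation*}
 x'_r=A_rx_r\quad\text{and}\quad S(x'_r)=B_rS(x_r)\qquad(1\le r\le m).
\end{equation*}
The \emph{probability} of the trail is the density of the inputs following it, so that no independence assumption is made. Its \emph{weight} is $\sum_r\log(1/p_S(A_r,B_r))$. The trail is \emph{classical} if all its differences lie in $T$.

For $z\in V$ let $\wt{z}\deq\sum_{z_j\ne0}n_j$. The \emph{branch number} of $\lambda$, measured in bits, is $\mathcal B\deq\min_{z\ne0}(\wt{z}+\wt{\lambda z})$. The usual argument~\cite{DR} reads as follows.

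\begin{fact}\label{fact:wide}
A classical trail over two rounds has probability at most $2^{-\mathcal B/4}$. Indeed, if it is followed by some input, then one of $A_1,A_2$ is the translation by a vector $a$ with $\wt{a}\ge\mathcal B/2$, and that round alone has probability at most $2^{-\wt{a}/2}$.
\end{fact}

To measure how far $\lambda$ is from respecting the symmetries of $S$, let $\Delta$ be the minimum of $\rk(\lambda\sigma_1'+\sigma_2\lambda)$ over all $(\sigma_1,\sigma_1'),(\sigma_2,\sigma_2')\in\Aut(S)$ such that
\begin{equation}\label{eq:far}
 \sum_{r=1}^{2}\bigl(\rk(\sigma_r+1)+\rk(\sigma'_r+1)\bigr)\ge\mathcal B/8 .
\end{equation}
We set $\Delta\deq\infty$ if there are no such symmetries.

\begin{theorem}\label{thm:trails}
Let $C$ be as in Theorem~\ref{thm:stability}, and consider a trail over $m\ge2$ rounds, of probability $2^{-k}$ and weight $w$.
\begin{enumerate}
\item There are symmetries $(\sigma_r,\sigma'_r)$ and vectors $a_r,b_r$ such that a fraction at least $2^{-2Cw}$ of the inputs following the trail satisfy, for all $r$,
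\begin{equation*}
 x'_r=\sigma_rx_r+a_r\quad\text{and}\quad S(x'_r)=\sigma'_rS(x_r)+b_r .
\end{equation*}
\item If $\Aut(S)$ has odd order, then a fraction at least $2^{-6Cw}$ of the inputs following the trail follow one and the same classical trail, and $k\ge\mathcal B/(52C)$.
\item In every case, $k\ge\min(\mathcal B,\Delta)/(40C)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $p_S(A_r,B_r)=2^{-k_r}$. Since $x_r$ is uniform, $k_r\le k$. Let $(\sigma_r,\sigma'_r)$ be given by Theorem~\ref{thm:stability}.
\begin{enumerate}
\item The ranks of the maps $A_r+\sigma_r$ and $B_r+\sigma'_r$ add up to at most $2Cw$, so the claim follows from Fact~\ref{fact:values}.
\item Here $\sigma_r$ is a power of $\sigma_r^2$, so their linear parts have the same fixed vectors. As $A_r^2=1$, we get $\rk(\sigma_r+1)=\rk(\sigma_r^2+A_r^2)\le2Ck_r$. Thus $\rk(A_r+1)\le3Ck_r$, and likewise for $B_r$. Fact~\ref{fact:values} gives the first claim. Applied to the first two rounds, together with Fact~\ref{fact:wide}, it yields $(12C+1)k\ge\mathcal B/4$.
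\item The affine map $\lambda B_1+A_2\lambda$ is constant on the states $S(x_1)$ of the inputs following the trail, so its rank is at most $k$. If Eq.~\eqref{eq:far} holds, then $\Delta\le(2C+1)k$. Otherwise the ranks of $A_1+1$, $B_1+1$, $A_2+1$ and $B_2+1$ add up to less than $\mathcal B/8+4Ck$. Facts~\ref{fact:values} and~\ref{fact:wide} then give $(4C+1)k\ge\mathcal B/8$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
When $\Aut(S)$ has even order, a large branch number is not enough. Suppose that a symmetry of order $2$ satisfies $\lambda\sigma'=\sigma\lambda$. This happens, for instance, for an even number of equal boxes and a block-circulant $\lambda$. For zero round keys, Lemma~\ref{lem:free} gives a two-round trail of probability at least $1/32$, and Corollary~\ref{cor:even} gives a differential of probability at least $1/8$ over any number of rounds.
\end{remark}

\subsection{Two families of ciphers}
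Let $n\ge140$, let $n_1,\dots,n_t$ be distinct odd integers between $n$ and $3n/2$, and let $S$ be the inversion in each $V_j\deq\F_{2^{n_j}}$. Choose roots $\xi_j,\zeta_j\in V_j$ of two distinct irreducible binary polynomials of degree $n_j$. By the Chinese remainder theorem, the rule
\begin{equation}\label{eq:crt}
 \lambda\colon\bigl(f(\xi_1),\dots,f(\xi_t)\bigr)\longmapsto\bigl(f(\zeta_1),\dots,f(\zeta_t)\bigr),
\end{equation}
where $f$ ranges over the binary polynomials of degree less than $N$, defines an element of $\GL(V)$.

\begin{corollary}
There is an absolute constant $c>0$ such that, in the cipher defined by Eq.~\eqref{eq:crt}, every trail over two rounds has probability at most $2^{-cN}$ for every key.
\end{corollary}
\begin{proof}
If $f\ne0$, the irreducible factors of $f$ have total degree less than $N$. Hence $\mathcal B>2N-N=N$. By Remark~\ref{rem:exact}, the group $\Aut(S)$ has odd order, so Theorem~\ref{thm:trails} applies.
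\end{proof}

The second family allows equal boxes, such as any number of copies of the AES box.

\begin{corollary}
There is an absolute constant $c>0$ with the following property. Let $S$ be an inversion layer. For all $\lambda\in\GL(V)$ outside a fraction which tends to $0$ as $N\to\infty$, every trail over two rounds has probability at most $2^{-cN}$ for every key.
\end{corollary}
\begin{proof}
At most $2^t2^{N/8}\le2^{3N/8}$ vectors $z$ satisfy $\wt{z}\le N/8$. Hence a random $\lambda$ has $\mathcal B>N/8$ with probability $1-O(2^{-N/4})$. By Theorem~\ref{thm:trails}, it remains to bound $\Delta$.

Let $(\sigma,\sigma')$ be a symmetry, and let $\pi$ be its permutation. Let $J$ be the set of the indices $j$ such that $\pi(j)\ne j$ or $\sigma_j\ne1$. The same set is obtained from $\sigma'$. If $\pi(j)=j$, neither $\sigma_j$ nor $\sigma_j'$ is a non-trivial translation, by Lemma~\ref{lem:moebius} and since $\iota^{-1}=\iota$. Thus a fixed index $j\in J$ contributes at least $1$ to $\rk(\sigma+1)$, and at least $n_j/2$ if $n_j\ge140$. A longer cycle of $\pi$ contributes at least half of its total dimension. Therefore $\rk(\sigma+1)$, and likewise $\rk(\sigma'+1)$, lies between $\wt{J}/140$ and $\wt{J}$.

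It follows that, if $\mathcal B>N/8$ and Eq.~\eqref{eq:far} holds, then the linear part $\tau$ of one of $\sigma_1',\sigma_2$ satisfies $\rk(\tau+1)\ge\varepsilon N$, for an absolute $\varepsilon\in(0,1/2)$. Fix two symmetries with the latter property. Every eigenvalue of $\tau$ other than $1$ lies outside $\F_2$, so all the eigenspaces of $\tau$ over the algebraic closure have dimension at most $(1-\varepsilon)N$. Thus $V$ is generated by at most $(1-\varepsilon)N$ vectors as an $\F_2[\tau]$-module, and $\tau$ has at least $\Size{\GL(V)}2^{-(1-\varepsilon)N^2}\ge2^{\varepsilon N^2-2}$ conjugates. At most $2^{\varepsilon N^2/2}$ matrices have rank at most $\varepsilon N/4$. Since
\begin{equation*}
 \rk(\lambda\sigma_1'+\sigma_2\lambda)=\rk(\lambda\sigma_1'\lambda^{-1}+\sigma_2)=\rk(\sigma_1'+\lambda^{-1}\sigma_2\lambda),
\end{equation*}
this rank is at most $\varepsilon N/4$ with probability at most $2^{2-\varepsilon N^2/2}$. By Remark~\ref{rem:exact}, $\Size{\Aut(S)}\le t!\,2^{O(N)}$. A union bound now shows that $\Delta>\varepsilon N/4$ with probability $1-o(1)$.
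\end{proof}

\section{Problems for future research}\label{sec:problems}

\subsection*{Practical sizes}
We have made no attempt to optimize the constants. A version of Theorem~\ref{thm:parallel} which is effective for sixteen $8$-bit boxes would reduce the search for alternative trails in the AES to computations on one box. The true order of $p(n)$ for odd $n$ is also unknown.

\subsection*{From trails to differentials}
A differential of a whole cipher may have a high probability although no trail does. It would be interesting to know whether Theorem~\ref{thm:stability} holds, for every key $\mathsf k$, for the two-round map $x\mapsto S(\lambda S(x)+\mathsf k)$.

\subsection*{Back to the normalizer chain}
Our operations come from the conjugates of $T$ which normalize $T$. Up to affine conjugation, these are the conjugates contained in the first term of the chain of~\cite{ACGS}. The later terms provide larger families of operations. One may ask how far along the chain the bound of Corollary~\ref{cor:parity} for odd $n$ survives.

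\end{document}
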